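# Classical groups attached to the irreducible representations of GL(n|n): a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Rep(H_n)$ be the semisimplification of the tensor category generated by the irreducible representations of $GL(n|n)$ of positive superdimension. The structure theorem of Heidersdorf and Weissauer describes the derived group $G_n$ of $H_n^0$ as a product of classical groups, and leaves certain exceptional cases open. I show that the theorem is false as stated for $n\ge4$: modulo negligible summands, representations with rectangular highest weight are exterior powers of other irreducible representations. I give a short proof of the corrected theorem, which also excludes the exceptional cases. The abelian quotient $H_n/G_n$ is determined only conditionally on a determinant formula.

## 1. Introduction

### 1.1. Semisimple quotients

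Let $k$ be algebraically closed of characteristic zero, and let $\mathcal T_n$ be the category of finite dimensional representations of $GL(n|n)$ with even morphisms. Tensor products of irreducible objects are rarely semisimple. They become tractable once one discards the *negligible* summands, that is, the indecomposable summands of superdimension zero.

Write $[\lambda_1,\dots,\lambda_n]$ for the maximal atypical weight $(\lambda_1,\dots,\lambda_n|-\lambda_n,\dots,-\lambda_1)$. Let $X_\lambda$ be the irreducible representation of this highest weight and of positive superdimension. Put $B=X_{[1,\dots,1]}$ and $S^m=X_{[m,0,\dots,0]}$. Let $\mathcal T_n^+$ consist of the summands of finite sums of tensor products of the $X_\lambda$. Its quotient by the ideal $\mathcal N$ of negligible morphisms is denoted $\overline{\mathcal T}_n$.

### 1.2. The Tannaka category $\overline{\mathcal T}_n$

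One has $\overline{\mathcal T}_n\simeq Rep(H_n)$ for a pro-reductive group $H_n$; this is reproved below. Let $V_\lambda$ correspond to $X_\lambda$, and let $H_\lambda$ be the image of $H_n$ in $GL(V_\lambda)$. Let $G_n$ and $G_\lambda$ be the derived groups of $H_n^0$ and $H_\lambda^0$.

Write $\lambda\sim\mu$ if $X_\mu$ is a twist of $X_\lambda$ or $X_\lambda^\vee$ by a power of $B$. Call $\lambda$ (SD) if there is a perfect pairing $X_\lambda\otimes X_\lambda\to B^r$, and (NSD) otherwise.

The main theorem of [HW1] (Theorem 1.8 there) has two parts.

1. One has $G_n=\prod_{\lambda/\sim}G_\lambda$. Here $G_\lambda$ is $SL(V_\lambda)$, $SO(V_\lambda)$ or $Sp(V_\lambda)$, apart from possible exceptional cases with $V_\lambda=W\oplus W^\vee$ and $G_\lambda=SL(W)$.
2. Outside the exceptional cases, the $H_\lambda$ are the corresponding linear or similitude groups, glued along powers of $B$.

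This misses the following relations.

**Theorem 1.1.** *For $1\le p\le n$ and $a\ge0$,*
$$\Lambda^p(S^{a+p-1})\ \cong\ X_{[a^p,\,0^{n-p}]}\ \oplus\ \text{negligible}.$$

For $n\ge2$, call $\lambda$ *standard* if it has at least three distinct entries, or if $\lambda\sim[m,0,\dots,0]$ with $m\ge1$. Every other weight is a Berezin twist of a rectangle $[a^p,0^{n-p}]$. Fix a set $Z(n)$ of representatives of the standard classes. For standard $\lambda$ put $G_\lambda^{cl}=SL(V_\lambda)$ in the (NSD)-case. In the (SD)-case put $G^{cl}_\lambda=SO(V_\lambda)$ or $Sp(V_\lambda)$, according to the sign of the pairing, which is computed in Corollary 5.3.

**Theorem 1.2 (Structure theorem).** *One has $G_\lambda=G_\lambda^{cl}$ for standard $\lambda$, and*
$$G_n=\prod_{\lambda\in Z(n)}G_\lambda .$$
*For a twist $\lambda$ of $[a^p,0^{n-p}]$, the group $G_\lambda$ is the image of $SL(V)$ in $GL(\Lambda^pV)$, where $V$ corresponds to $S^{a+p-1}$. Exceptional cases do not occur.*

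Let $\tilde H_n$ be the group of tuples $(\beta,(h_\lambda)_{\lambda\in Z(n)})$ with $\beta\in\mathbb G_m$ and $h_\lambda\in GL(V_\lambda)$, where in the (SD)-cases $h_\lambda$ multiplies the pairing by $\beta^r$. The integers $\ell(\lambda)$ are defined in Lemma 3.1.

**Theorem 1.3.** *The iterated Duflo–Serganova functor induces an equivalence $\overline{\mathcal T}_n\simeq Rep(H_n)$. The group $H_n$ lies in $\tilde H_n$ and contains the subgroup defined by the equations $\det h_\lambda=\beta^{\ell(\lambda)}$. It equals this subgroup if and only if, for all standard $\lambda$,*
$$\Lambda^{\dim V_\lambda}(X_\lambda)\cong B^{\ell(\lambda)}\oplus\text{negligible}.\tag{det}$$

### 1.3. Comparison with the published statement

For $n\le3$ every weight is standard or a Berezin power, so part (1) holds as printed. For larger $n$ it fails.

- For $n\ge4$ we have $V_{[2,2,0,\dots,0]}=\Lambda^2V_{[3,0,\dots,0]}$. The two groups are $SO(6)$ and $SL(4)$, and $G_n$ maps onto the graph of the isogeny between them, not onto their product.
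- For $n\ge5$ and $\lambda=[3,3,0,\dots,0]$, the group $G_\lambda$ is $SL(5)$, acting irreducibly in dimension $10$.

The error enters in [HW1, Corollary 6.7], where Goursat's lemma is applied to non-isomorphic groups that may be isogenous.

Theorem 1.2 corrects part (1) unconditionally. Part (2) also fails in these examples. For standard weights I only reduce it to (det), which **I do not prove**; see Remark 8.1.

### 1.4. Earlier work

The induction along the functor $DS$ is the strategy of [HW1]. The torus used below appears in Section 5 of that paper, but is not used there to determine the groups. The sequel [HW4] still treats the exceptional cases as open, and I know of no other proof or correction. For $n=p=2$, Theorem 1.1 is contained in the fusion rules of [HW3]. That paper also studies $S^i\otimes S^j$ for larger $n$, and the case $p=2$ may be implicit there.

Lemma 4.2 is a $\partial\bar\partial$-lemma, related to the Hodge decomposition in [HW2]. Its use in Proposition 5.1 follows the formality argument of [DGMS]. Section 6 adapts Howe's double commutant argument [Ho]. Recognizing a group from a torus and one element of small rank is familiar from [Ka].

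### 1.5. Structure of the article

No result of [HW1] is used. Besides textbook material, the proof quotes four results, each stated where it is needed:

- the formula for $DS$ on irreducible modules [HW2];
- a theorem of Kostant [Ka];
- the first fundamental theorems of invariant theory [We, BR, Se];
- the splitting theorem of [SS], for the rectangles.

Sections 3 and 4 show that a torus acts on $\bigoplus_\lambda V_\lambda$ with pairwise distinct weights. Section 5 joins these weights by copies of $SL(2)$. This replaces the classification of small representations, the Clifford theory, the low rank computations and the long appendices of [HW1]. Section 6 treats the rectangles, Section 7 carries out the induction, and Section 8 passes to $\overline{\mathcal T}_n$.

## 2. The superlinear groups

In the normalization above, $X_\lambda$ has an even highest weight vector. The parity shift is denoted $\Pi$. Twisting by the automorphism $\tau(\xi)=-\xi^{st}$ of $\mathfrak{gl}(n|n)$ is a tensor autoequivalence, and $X_\lambda^\tau\cong X_\lambda^\vee$.

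Fix a block embedding $\mathfrak{gl}(1|1)\times\mathfrak{gl}(n-1|n-1)\subset\mathfrak{gl}(n|n)$. Let $x,y$ be the positive and negative odd root vectors of the first factor, and put $z=[x,y]$. On $M^z=\ker z$ the operators $x,y$ anticommute. The torus of $GL(1|1)$ grades $M^z$, with $x$ of degree $1$, $y$ of degree $-1$, and $B$ in degree $1$. The automorphism $\tau$ reverses degrees and exchanges $x$ and $y$ up to sign.

## 3. Weight and cup diagrams

The integers $\lambda_i-i+1$ are the left endpoints of a unique system of $n$ non-crossing cups $(s,t)$, $s<t$, such that every vertex under a cup is an endpoint of a cup. We identify $\lambda$ with this set of cups. A vertex on no cup is *free*. A cup is *outer* if it lies under no other cup, and a *leaf* if $t=s+1$. The number of leaves is the number of distinct entries of $\lambda$.

Removing an outer cup $c=(s,t)$ gives a *derivative* $\lambda\setminus c$ of rank $n-1$. If $L$ cups lie to the left of $c$ and $R$ to its right, put
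$$\delta(c)=s+n-1-2L=\tfrac12(s+t-1)+R-L .$$
A *removal order* removes all cups one at a time, each being outer at its turn. Its *word* is the resulting sequence of values of $\delta$. Let $\Omega(\lambda)\subset\mathbb Z^n$ be the set of words of $\lambda$, and put $\mathbf e=(1,\dots,1)$. For example $\Omega([1,0])=\{(0,1),(0,-1)\}$.

**Lemma 3.1.**

(a) *A word determines $\lambda$ and the removal order.*

(b) *Translating $\lambda$ by $r$ adds $r\mathbf e$ to its words. The reflection $t\mapsto1-t$ negates them.*

(c) *Let $c$ lie to the left of $c'$, both outer, and put $i=\delta(c)$, $j=\delta(c')$. Then $i\le j$. Removing $c$ and then $c'$ gives the letters $(i,j+1)$, and the opposite order gives $(j,i-1)$. Removing $c$ and then a cup directly under it gives $(i,i)$.*

(d) *$\sum_{w\in\Omega(\lambda)}w=\ell(\lambda)\,\mathbf e$ for an integer $\ell(\lambda)$.*

*Proof.* An outer cup is added to a diagram $\mu$ by joining two consecutive free vertices $s<t$. When $s$ moves to the next free vertex, $s-2L$ increases by one. So $\mu$ and $\delta(c)$ determine $c$, and (a) follows by induction. Parts (b) and (c) are read off from the two formulas for $\delta$; note that $j-i$ counts the free vertices between $c$ and $c'$.

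For (d), consider steps $l$ and $l+1$ of a removal order. If their cups are nested, then $w_l=w_{l+1}$. Otherwise, exchanging the two steps changes the sign of $w_l-w_{l+1}$. Hence $\sum_w(w_l-w_{l+1})=0$. ∎

**Corollary 3.2.** *If $\Omega(\mu)=v+\Omega(\lambda)$, resp. $\Omega(\mu)=v-\Omega(\lambda)$, then $\mu$ is a translate, resp. a mirror image, of $\lambda$.*

*Proof.* Comparing barycenters gives $v\in\mathbb Q\mathbf e\cap\mathbb Z^n=\mathbb Z\mathbf e$. Now apply (b) and (a). ∎

## 4. Cohomological tensor functors

### 4.1. The Duflo–Serganova functor

The cohomology $DS(M)=H(M^z,x)$ defines a graded tensor functor $\mathcal T_n\to\mathcal T_{n-1}$.

**Theorem 4.1** ([HW2, Theorem 16.1 and Proposition 22.1]). *One has $DS(X_\lambda)=\bigoplus_cX_{\lambda\setminus c}$, where $c$ runs over the outer cups. The summand $X_{\lambda\setminus c}$ lies in degree $\delta(c)$.*

In [HW2], $\delta(c)$ is called the position of the tree with root $c$.

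Thus $\omega=DS^n$ is a tensor functor $\mathcal T_n^+\to vec_k$, with an action of $T=\mathbb G_m^n$ coming from the $n$ gradings. From now on $V_\lambda=\omega(X_\lambda)$. By Lemma 3.1(a), **the weights of $T$ on $V_\lambda$ are the words of $\lambda$, each with multiplicity one.**

By Lemma 3.1(b), twisting by $B$ translates the diagram and dualizing reflects it. So $\lambda$ is (SD) exactly when it is symmetric under a reflection.

### 4.2. A $\partial\bar\partial$-lemma

**Lemma 4.2.** *For $M\in\mathcal T_n^+$, the $\Lambda(x,y)$-module $M^z$ is a direct sum of trivial and free modules.*

*Proof.* The claim says that $M$ is the sum of a trivial and a projective $SL(1|1)$-module. This property passes to tensor products and summands, so let $M=X_\lambda$.

Let $H_x,H_y$ be the cohomology of $M^z$ for $x$ and for $y$. Then
$$(H_y^d)^\tau\cong H^{-d}(M^\vee,x)\cong(H_x^d)^\vee\cong(H_x^d)^\tau .$$
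By Theorem 4.1, each irreducible module therefore occurs, up to parity, in at most one degree of $H_x\oplus H_y$. In particular $x$ induces zero on $H_y$.

Put $Q^d=H^d(yM^z,x)$ and $Z^d=H^d(\ker y,x)$. The sequences $0\to yM^z\to\ker y\to H_y\to0$ and $0\to\ker y\to M^z\to yM^z\to0$ give exact sequences
$$H_y^{d-1}\to Q^d\to Z^d\to H_y^d,\qquad H_x^{d-1}\to Q^{d-2}\to Z^d\to H_x^d .$$
Suppose an irreducible module occurs in $Q$, with lowest degree $d_0$ and highest degree $d_1$. Taking $d=d_0$ shows that it occurs in $H_y^{d_0-1}$ or $H_x^{d_0}$. Taking $d=d_1+2$ shows that it occurs in $H_x^{d_1+1}$ or $H_y^{d_1+2}$. These degrees differ, a contradiction.

So $(yM^z,x)$ is acyclic, and by symmetry so is $(xM^z,y)$. Split off a maximal free summand of $M^z$. On the complement $xy=0$, and acyclicity forces $x=y=0$. ∎

Let $(u,u')$ be any basis of $kx\oplus ky$. The lemma has two consequences:

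- $(u'M^z,u)$ is acyclic, and $u$ acts as zero on $H(M^z,u')$.
- The natural map $(\ker x\cap\ker y)/xyM^z\to H(M^z,u)$ is an isomorphism.

The second point identifies every $H(M^z,u)$ with $DS(M)$, as tensor functors on $\mathcal T_n^+$. In particular $DS$ commutes with $\tau$ on $\mathcal T_n^+$.

## 5. Tannakian arguments

Let $\Gamma_n$ be the group of tensor automorphisms of $\omega$, and let $\Gamma_\lambda$ be its image in $GL(V_\lambda)$. There are homomorphisms $\Gamma_{n-1}\to\Gamma_n$ and $T\to\Gamma_n$. Section 8 will show that $\Gamma_n=H_n$.

Let $c\ne c'$ be outer cups of $\lambda$, and put $\nu=\lambda\setminus\{c,c'\}$. The multiplicity space $E=Hom(X_\nu,DS^2X_\lambda)$ is a plane, with one line for each order of removing $c$ and $c'$.

**Proposition 5.1.** *Some subgroup of $\Gamma_\lambda^0$ preserves $E\otimes V_\nu\subset V_\lambda$ and acts on it as $SL(E)\otimes1$.*

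*Proof.* Consider $\mathfrak{gl}(1|1)\times\mathfrak{gl}(1|1)\times\mathfrak{gl}(n-2|n-2)$, with elements $x_l,y_l,z_l$ and functors $DS_l$ for $l=1,2$. A permutation matrix exchanges the first two factors, so Section 4 applies to both. Put $\Phi=DS_2DS_1$ and $\Phi'=DS_1DS_2$.

For $M\in\mathcal T_n^+$, the module $M^0=\ker z_1\cap\ker z_2$ carries a bidegree $(d_1,d_2)$. Choose a basis $(u,u')$ of $kx_1\oplus ky_1$, and give $M^0$ the differential $D=u+x_2$. The subcomplexes $u'M^0$ and $y_2M^0$ are double complexes, bounded in $d_2$, and exact for $u$ and for $x_2$ respectively. So they are acyclic. Hence all arrows in
$$H(M^0,u')\ \leftarrow\ \ker u'\ \to\ M^0\ \leftarrow\ \ker y_2\ \to\ H(M^0,y_2)$$
are quasi-isomorphisms for $D$.

At the left end $D$ acts as $x_2$, with cohomology $\Phi(M)$. At the right end it acts as $u$, with cohomology $\Phi'(M)$. We obtain an isomorphism
$$\phi_{u,u'}:\Phi\to\Phi'.$$
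It respects tensor products, because all four arrows do. It depends algebraically on $(u,u')$, because all kernels, images and cohomology groups involved have constant dimension.

By Lemma 3.1(c), the two lines of $E$ have bidegrees
$$(i,j+1),\quad (j,i-1),\qquad\text{where } i\le j.$$
In $\Phi'(X_\lambda)$ the corresponding bidegrees are $(j+1,i)$ and $(i-1,j)$. The map $\phi_{x_1,y_1}$ preserves $d_1+d_2$, so it matches the lines in the order listed. The map $\phi_{y_1,x_1}$ preserves $d_2-d_1$, so it matches them in the opposite order. Thus $\phi_{x_1,y_1}^{-1}\phi_{y_1,x_1}$ exchanges the two lines of $E$.

The family $\phi_{x_1,y_1}^{-1}\phi_{u,u'}$ is parametrized by the connected variety $GL(2)$ and contains the identity. Together with the first two factors of $T$, it generates a connected subgroup of $\Gamma_\lambda$ acting on $E\otimes V_\nu$ through $GL(E)$. Its image contains a non-scalar diagonal element and an antidiagonal element. A connected irreducible subgroup of $GL(2)$ contains $SL(2)$. ∎

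**Corollary 5.2.** *The representation $V_\lambda$ of $\Gamma_\lambda^0$ is irreducible.*

*Proof.* A submodule is spanned by $T$-weight vectors. By induction it is therefore a sum of some of the $V_{\lambda\setminus c}$. Proposition 5.1 links any two of these. ∎

**Corollary 5.3.** *In the (SD)-case the pairing on $V_\lambda$ has sign $(-1)^{m(\lambda)}$, where $m(\lambda)$ is the number of pairs of cups exchanged by the reflection.*

*Proof.* If the reflection fixes an outer cup $c$, the pairing restricts to a perfect pairing on $X_{\lambda\setminus c}$ of the same sign. Otherwise take two exchanged outer cups $c,c'$. The pairing on $E\otimes X_\nu$ is then the product of a perfect pairing on $X_\nu$ and a form on $E$. This form is $SL(E)$-invariant, hence alternating. Now induct on $n$. ∎

## 6. Rectangular weights

Let $V=k^{n|n}$, $U=U_0\oplus U_1=k^{p|p}$, $J=GL(U)$ and $K=GL(1|1)^p\subset J$. Write $J_0,K_0$ for the underlying even groups. The Weyl–Clifford algebra $\mathcal W$ of $V\otimes U\oplus(V\otimes U)^\vee$ acts irreducibly on
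$$F_p=\mathrm{Sym}\,(V\otimes U_0\ \oplus\ V^\vee\otimes U_1^\vee).$$
Its quadratic elements give commuting actions of $GL(V)$ and $J$. The groups $GL(V)$ and $J_0$ act in the natural way; for $J_0$ there is no shift, since $\operatorname{sdim}V=0$.

Let $u_{ir}$ (even) and $\xi_{ir}$ (odd) be the generators from $V\otimes U_0$. Let $\eta_{is}$ (odd) and $v_{is}$ (even) be those from $V^\vee\otimes U_1^\vee$. Here $i\le n$ and $r,s\le p$. The odd root vectors of $J$ act by
$$\theta_{rs}=\sum_i(u_{ir}\eta_{is}\pm\xi_{ir}v_{is}),\qquad\partial_{rs}=\sum_i(\partial_{u_{ir}}\partial_{\eta_{is}}\pm\partial_{\xi_{ir}}\partial_{v_{is}}).$$
In the enveloping algebra put $\Theta=\prod\theta_{rs}$, $\Theta'=\prod\partial_{rs}$, $I=\Theta\Theta'$ and $I_K=\prod_r\theta_{rr}\partial_{rr}$.

Two known results are needed.

- **Splitting** [SS, Theorem 1.1 and Section 2]. The constants are a direct summand of the $J$-module $k[J/K]$. (The proof there is over $\mathbb C$, but the statement is unaffected by base change.)
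- **Invariants** [BR, Se]. The algebra $End_J(U^{\otimes d})$ is spanned by permutations.

The second result shows that the $J$-invariants of $\operatorname{gr}\mathcal W$ are generated by the quadratic ones. Hence $\mathcal W^J$ is generated by $\mathfrak{gl}(V)$.

**Lemma 6.1.** *For an algebraic $J$-module $M$ one has $IM^{J_0}\subset M^J$. Moreover $IM^{J_0}$ is a direct summand of $I_KM^{K_0}$, compatibly with any action commuting with $J$.*

*Proof.* Let $w\in M^{J_0}$. The vector $Iw$ is $J_0$-invariant and is killed by all $\theta_{rs}$. The vector $w'=\Theta'w$ spans a $J_0$-stable line and is killed by all $\partial_{rs}$. Write $\Theta=\theta_{rs}\Psi$, and let $\alpha$ be the root of $\theta_{rs}$. Then
$$\partial_{rs}Iw=[\partial_{rs},\theta_{rs}]\Psi w'-\theta_{rs}\partial_{rs}\Psi w'.$$
The first term vanishes, since $\Psi w'$ has weight $-\alpha$ and $\alpha$ is isotropic. The vector $\partial_{rs}\Psi w'$ has weight $-2\alpha$ and is a combination of products of $p^2-2$ distinct $\theta$'s applied to $w'$. It vanishes, since $2\alpha$ is not the sum of the roots of two distinct $\theta$'s. So $Iw\in M^J$.

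In particular $I\otimes1$ is an invariant of the module induced from the trivial $J_0$-module, and it is nonzero by PBW. If $P$ is projective, hence injective, every map $k\to P$ extends to this induced module. Thus $P^J=IP^{J_0}$. The same argument works for $K$.

Choose a surjection $\pi:P\to M$ with $P$ projective over $J$, hence over $K$. Then $IM^{J_0}=\pi(P^J)$ and $I_KM^{K_0}=\pi(P^K)$. Since $M^K=(M\otimes k[J/K])^J$, the splitting gives a retraction $M^K\to M^J$ that is natural in $M$. It therefore maps $\pi(P^K)$ onto $\pi(P^J)$. ∎

Now put $M=F_p\otimes Ber_U^{-(a+p)}$, with $Ber_U$ taken even, and $Y_p=IM^{J_0}$.

**Lemma 6.2.** *As a $GL(V)$-module, $Y_p\cong\Pi^pX_{[a^p,0^{n-p}]}$.*

*Proof.* Put $\Delta=\det(u_{ir})_{i\le p}$ and
$$f=\Delta^a\det(v_{is})_{i>n-p}^{\,a},\qquad g=f\,\Delta^p\prod_{i,s\le p}\eta_{is}.$$
Then $f$ is an even highest weight vector of weight $[a^p,0^{n-p}]$, and $g\in M^{J_0}$. We have $\Theta'g=\pm\det(\partial_{u_{ir}})_{i\le p}^{\,p}(\Delta^pf)$, which is a nonzero multiple of $f$ by Cayley's identity. Also $\Theta f\ne0$: setting $\xi=0$, and $\eta_{is}=0$ for $i>p$, turns it into $\pm g$. So $Y_p$ contains a highest weight vector $\Theta f$ of the required weight and parity.

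Let $w\in Y_p$ be nonzero and homogeneous. The map $\mathcal W\to M$, $D\mapsto Dw$, is surjective, and it is $J$-linear because $w$ is invariant. It therefore maps $\mathcal W^{J_0}$ onto $M^{J_0}$, and $I\cdot\mathcal W^{J_0}$ onto $Y_p$. But $I\cdot\mathcal W^{J_0}\subset\mathcal W^J$, which is generated by $\mathfrak{gl}(V)$. So $w$ generates $Y_p$, and $Y_p$ is irreducible. ∎

**Corollary 6.3.** *The module $X_{[a^p,0^{n-p}]}$ is a direct summand of $\Lambda^p(S^{a+p-1})$.*

*Proof.* Since $F_p=F_1^{\otimes p}$, Lemma 6.2 for $p=1$ gives $I_KM^{K_0}=(\Pi S^{a+p-1})^{\otimes p}$. By Lemma 6.1, $Y_p$ is a direct summand of this module. The permutation matrices $(\sigma,\sigma)\in J_0$ have Berezinian $1$, permute the tensor factors, and fix $Y_p$. So $Y_p$ lies in
$$\mathrm{Sym}^p(\Pi S^{a+p-1})=\Pi^p\Lambda^p(S^{a+p-1}).\qquad∎$$

## 7. Tannakian induction: proof of the structure theorem

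By Corollary 6.3, an element of $\Gamma_n$ is determined by its action on $\omega(B)$ and on the $V_\lambda$ with $\lambda\in Z(n)$. So $\Gamma_n$ is a closed subgroup of $\tilde H_n$. We use the following theorem of Kostant [Ka, Theorem 1.2].

> *An irreducible semisimple subalgebra of $\mathfrak{gl}(V)$ that contains $\mathrm{diag}(1,-1,0,\dots,0)$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.*

**Theorem 7.1.** *The group $\Gamma_n$ contains $G^{cl}=\prod_{\lambda\in Z(n)}G_\lambda^{cl}$.*

*Proof.* We induct on $n$; there is nothing to prove for $n\le1$. Write $\mathfrak g_\lambda^{cl}=Lie\,G_\lambda^{cl}$.

*Step 1: one factor.* Let $\lambda$ be standard, and let $\mathfrak l$ be the derived algebra of $Lie\,\Gamma_\lambda$. By Corollary 5.2 it is semisimple and irreducible, and clearly $\mathfrak l\subset\mathfrak g_\lambda^{cl}$. We claim equality. For $n=2$ this is Proposition 5.1.

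For $n\ge3$ take the derivative $\mu$ provided by Lemma A.1. By induction $\mathfrak l$ contains $\mathfrak g_\mu^{cl}$. This algebra acts trivially on $V_{\mu'}$ for every derivative $\mu'\not\sim\mu$. That is clear if $\mu'$ is standard or a Berezin power. Otherwise $\mu$ has at least three leaves, and it follows from Corollary 6.3.

In case (i) of Lemma A.1, $\mathfrak l$ contains $\mathrm{diag}(1,-1,0,\dots,0)$, and Kostant's theorem applies. If $\mathfrak l$ preserves a nonzero form, then $\Omega(\lambda)$ is centrally symmetric, so $\lambda$ is (SD) by Corollary 3.2. Hence $\mathfrak l=\mathfrak g^{cl}_\lambda$ for both types.

In case (ii), $V_\lambda=V_\mu\oplus C\oplus V_\mu^\vee$ as an $\mathfrak{sl}(V_\mu)$-module, with $C$ trivial and $\dim V_\mu\ge3!$. Lemma A.3 gives the claim.

*Step 2: the product.* Let $\mathfrak h$ be the Lie algebra of the image of $\Gamma_n$ in the product of $\mathbb G_m$ and finitely many $GL(V_\lambda)$, $\lambda\in Z(n)$. It is reductive by Corollary 5.2.

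By Lemma A.2, each $\mathfrak g_\lambda^{cl}$ is simple, and its nontrivial representations of least dimension are $V_\lambda$ and $V_\lambda^\vee$. By Step 1, exactly one simple ideal of $\mathfrak h$ acts nontrivially on $V_\lambda$, and it maps isomorphically onto $\mathfrak g_\lambda^{cl}$.

Suppose $\lambda$ and $\mu$ share this ideal. Then $V_\mu$ is a twist of $V_\lambda$ or $V_\lambda^\vee$ by a character of $\mathfrak h$. Restricting to $T$ gives $\Omega(\mu)=v\pm\Omega(\lambda)$, so $\mu\sim\lambda$ by Corollary 3.2.

The ideals are therefore distinct, and $[\mathfrak h,\mathfrak h]=\prod\mathfrak g_\lambda^{cl}$. This holds for every finite set of factors, and $\Gamma_n$ is closed. ∎

*Proof of Theorem 1.1.* By Theorem 7.1, $\Lambda^p\omega(S^{a+p-1})$ is irreducible under $\Gamma_n$. So the complement $N$ in Corollary 6.3 has $\omega(N)=0$, and all its summands have superdimension zero. ∎

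## 8. The full Tannaka groups

*Proof of Theorems 1.2 and 1.3.* A *monomial* is a tensor product of the objects $B^{\pm1}$, $X_\lambda$ and $X_\lambda^\vee$ with $\lambda\in Z(n)$. Every object of $\mathcal T_n^+$ is a summand of a sum of monomials. By the first fundamental theorems for $GL$, $O$ and $Sp$ [We], every $\tilde H_n$-linear map between the images of two monomials is a combination of contractions and permutations. It therefore lifts to $\mathcal T_n^+$.

The quotient $\tilde H_n/G^{cl}$ is diagonalizable, and its characters are generated by $\beta$ and the $\det h_\lambda$. For each character $\chi$ choose an object $L_\chi$ with $\omega(L_\chi)=\chi$, namely a tensor product of powers of $B$, objects $\Lambda^{\dim V_\lambda}X_\lambda$, and their duals. Put
$$D(M)=\omega\bigl(Hom(\mathbf 1,M)\bigr)\subset\omega(M),\qquad\Sigma=\{\chi:\ D(L_\chi)\ne0\}.$$
For a monomial $M$, Theorem 7.1 gives $D(M)\subset\omega(M)^{G^{cl}}=\bigoplus_\chi\omega(M)_\chi$. All $\tilde H_n$-linear maps between $\omega(M)$ and $\omega(L_\chi)$ lift, so
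$$D(M)=\bigoplus_{\chi\in\Sigma}\omega(M)_\chi .$$
The set $\Sigma$ is closed under products. It is closed under inverses, because $L_\chi^\tau\cong L_\chi^\vee$ and $\omega$ commutes with $\tau$. Since $\Gamma_n$ is the subgroup of $\tilde H_n$ fixing all $D(M)$, we get
$$\Gamma_n=\bigcap_{\chi\in\Sigma}\ker\chi,\qquad D(M)=\omega(M)^{\Gamma_n}.$$

By rigidity, $\omega:\mathcal T_n^+\to Rep(\Gamma_n)$ is full. The target is semisimple and $\omega$ preserves traces, so the kernel of $\omega$ is $\mathcal N$. The functor is essentially surjective, because idempotents lift. Hence $H_n=\Gamma_n$.

Now $G^{cl}$ is connected and perfect, and $H_n/G^{cl}$ is abelian. So $G_n=G^{cl}$. Together with Theorem 1.1, this proves Theorem 1.2.

Finally, on $T$ the character $\beta$ has infinite order, and $\det h_\lambda=\beta^{\ell(\lambda)}$ by Lemma 3.1(d). So $\Sigma$ lies in the group generated by the characters $\beta^{-\ell(\lambda)}\det h_\lambda$. Such a character belongs to $\Sigma$ exactly when (det) holds for $\lambda$. ∎

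**Remark 8.1.** The formula (det) holds for alternating pairings, by the Pfaffian, and for the $S^m$, by Theorem 1.1. In general it is Theorem 1.2 of [HW1]. I have not imported it, because its proof treats $\det$ as multiplicative in exact sequences of even modules, and this fails.

For $n\ge2$, let $Z$ be the kernel of a projective cover of $\mathfrak{gl}(n|n)$, and let $Y$ be the preimage of $\mathfrak{sl}(n|n)$. After a parity shift, $0\to Z\to Y\to\mathfrak{sl}(n|n)\to0$ is such a sequence, with superdimensions $0,1,1$. Multiplicativity would identify $\mathfrak{sl}(n|n)$ with the first syzygy of $\mathbf 1$, which has larger dimension. I know no counterexample to (det) itself.

## Appendix A. Technical lemmas

**Lemma A.1.** *Let $n\ge3$. Suppose $\lambda$ has at least three leaves, or $\lambda=[m,0,\dots,0]$ with $m\ge1$. Then $\lambda$ has a standard derivative $\mu$ satisfying one of the following:*

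(i) *No other derivative is equivalent to $\mu$.*

(ii) *$\lambda$ is (SD), $\mu$ is (NSD) with at least three leaves, and the only other derivative equivalent to $\mu$ is its mirror image.*

*If $\mu$ has only two leaves, every derivative of $\lambda$ is standard or a Berezin power.*

*Proof.* Let $c$ be an outer cup that is not a leaf. If all cups are leaves, let $c$ be the second cup from the left. Put $\mu=\lambda\setminus c$. Then $\mu$ has at least three leaves, with two exceptions.

- If $\lambda=[m,0,\dots,0]$, then $\mu$ has the same form, and any other derivative is a Berezin power.
- If $n=3$ and all cups are leaves, then all derivatives are standard and (SD).

Let $c'\ne c$ be an outer cup. Suppose $\lambda\setminus c'=\mu+r$. Then $r\ne0$, and any cup of $\lambda$ stays in $\lambda$ under repeated translation by $r$ until it reaches $c$. So all cups are translates of $c$, hence leaves, and $c$ is the first or the last. This contradicts the choice of $c$.

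Suppose $\lambda\setminus c'=\sigma\mu$ for a reflection $\sigma$. Since $c'\in\mu$, we have $\sigma c'\in\lambda$. If $\sigma c'\ne c$, then $\sigma c'\in\mu$, so $c'\in\sigma\mu=\lambda\setminus c'$, which is absurd. Hence $\sigma c'=c$ and $\sigma\lambda=\lambda$. This determines $\sigma$ and $c'$. Moreover $\mu$ is (NSD), since otherwise $\lambda\setminus c'$ would be a translate of $\mu$. Neither of the two exceptions allows this situation, so (ii) holds. ∎

**Lemma A.2.** *If $\lambda$ is standard and $V_\lambda$ carries a symmetric pairing, then $\dim V_\lambda\ge12$.*

*Proof.* The number $m(\lambda)$ is positive, and it is even by Corollary 5.3. A symmetric diagram equivalent to $[m,0,\dots,0]$ has $m(\lambda)=1$. So $\lambda$ has at least three leaves.

Four leaves can be removed in $24$ relative orders. If there are exactly three, then $m(\lambda)\ge2$ forces the left leaf to lie under a cup that covers no other leaf. This cup and the three leaves can be removed in $12$ relative orders. ∎

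**Lemma A.3.** *Let $V=A\oplus C\oplus A^\vee$ with $\dim A\ge5$ carry a nondegenerate symmetric or alternating form, invariant under $\mathfrak{sl}(A)$ acting trivially on $C$. Let $\mathfrak s$ be the Lie algebra of this form. Then an irreducible subalgebra $\mathfrak l\subset\mathfrak s$ containing $\mathfrak{sl}(A)$ equals $\mathfrak s$.*

*Proof.* Give $A,C,A^\vee$ the degrees $1,0,-1$. Then $\mathfrak s_1=A\otimes C$, and $\mathfrak s_2$ is $\Lambda^2A$ or $\mathrm{Sym}^2A$; the negative degrees are dual to these. Different $\mathfrak s_d$ share no $\mathfrak{sl}(A)$-constituent. So $\mathfrak l$ is graded, with $\mathfrak l_1=A\otimes C_+$ and $\mathfrak l_{-1}=A^\vee\otimes C_-$ for $\mathfrak l_0$-stable subspaces $C_\pm\subset C$.

If $\mathfrak l_{-2}=0$, then $[\mathfrak l_{-1},\mathfrak l_{-1}]=0$, so $C_-$ is isotropic. Then $A\oplus C_-$ is $\mathfrak l$-stable, a contradiction. Hence $\mathfrak l_{-2}=\mathfrak s_{-2}$, and likewise $\mathfrak l_2=\mathfrak s_2$.

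Bracketing with these gives $C_+=C_-$. Then $A\oplus C_+\oplus A^\vee$ is $\mathfrak l$-stable, so $C_\pm=C$. The parts of nonzero degree generate the simple algebra $\mathfrak s$. ∎
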